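# A short proof of second-order optimality in outlier hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Wei and Hero showed that a threshold test for outlying sequences is second-order optimal under the generalized Neyman–Pearson criterion. We give a short proof that covers one or several outliers. Achievability follows from the log-sum inequality and the converse from one change of measure. The only limit theorem needed is the one-dimensional Berry–Esseen theorem. A polynomial prefactor in the original statement is false; we give counterexamples and prove a corrected bound. The correction does not affect the second-order result or the order of its remainder terms.

## 1. The theorem

### Setting

Let $\mathcal X$ be an alphabet with $k\ge2$ letters. We observe an array $X=(X_{j,t})$ with $M$ rows and $n$ columns. For a tuple $P=(P_1,\dots,P_M)$ of distributions on $\mathcal X$, let $P^n$ be the law under which the entries are independent and $X_{j,t}\sim P_j$. Logarithms are natural and $D$ denotes relative entropy.

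Fix $1\le T<M$. The possible sets of outliers form the family
$$\mathcal S=\{B\subset\{1,\dots,M\}:1\le |B|\le T\},\qquad d:=|\mathcal S|-1 .$$
Zhou, Wei and Hero [1] treat $T=1$ and $T=\lceil M/2-1\rceil$.

Let $\mathcal H_B$ be the set of tuples $P$ whose entries have a common support and whose entries outside $B$ all equal one *nominal* law $P_{\rm N}$. The entries in $B$ are the *anomalous* laws. The null hypothesis is that all $M$ entries are equal.

A test $\phi$ outputs either a member of $\mathcal S$ or $\varnothing$ ("reject"). For $P\in\mathcal H_B$, its misclassification and false reject probabilities are
$$\beta_B(\phi|P)=P^n\{\phi\notin\{B,\varnothing\}\},\qquad \zeta_B(\phi|P)=P^n\{\phi=\varnothing\}.$$
Its false alarm probability $P_{\rm fa}(\phi)$ is $P^n\{\phi\ne\varnothing\}$ for a null tuple $P$.

For a tuple $Q$ and $C\in\mathcal S$, put
$$\bar Q_C=\frac1{M-|C|}\sum_{j\notin C}Q_j,\qquad G_C(Q)=\sum_{j\notin C}D(Q_j\|\bar Q_C).$$
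Let $q=(q_1,\dots,q_M)$ be the empirical laws of the rows, and call $S_C=G_C(q)$ the *score* of $C$.

The **threshold test** $\psi_\lambda$ rejects if two different sets have score at most $\lambda$. Otherwise it outputs the set with the smallest score. If the smallest score is tied, it may reject, as in the main text of [1], or break the tie, as in the appendices of [1]. Theorem 1 covers both conventions.

### The Gaussian term

Fix $B\in\mathcal S$ and $P\in\mathcal H_B$. For $C\ne B$, let $P^C$ be the tuple obtained from $P$ by replacing every entry outside $C$ with $\bar P_C$. Then $P^C\in\mathcal H_C$. Define
$$Z_C=\log\frac{P^n(X)}{(P^C)^n(X)}=\sum_{t=1}^n\sum_{j\notin C}\log\frac{P_j(X_{j,t})}{\bar P_C(X_{j,t})}. \tag{1}$$

Under $P^n$, the vector $(Z_C)_{C\ne B}$ is a sum of $n$ i.i.d. vectors with mean $(G_C(P))_{C\neq B}$. Let $V$ be their covariance matrix, which may be singular. With $W\sim\mathcal N(0,V)$, set
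$$\varepsilon_n(s)=1-\Pr\big\{W_C>\sqrt n\,(s-G_C(P))\ \text{ for all }C\ne B\big\}.$$

In the notation of [1], the summands in (1) are the information densities, $G_C(P)$ is $\mathrm{GD}$, and $\varepsilon_n(s)$ is $1-\mathrm Q_d(\sqrt n(s-\mathrm{GD});\mathbf 0;\mathbf V)$. For several outliers, the off-diagonal entries of $\mathbf V$ are printed in [1] without centring, but the proof there uses the covariance, as we do.

### Statement

**Theorem 1.** *Let $K=(n+1)^{(M-1)(k-1)}$, and fix $B\in\mathcal S$ and $P\in\mathcal H_B$. There is a constant $c$, independent of $n$, $\lambda$ and the test, such that the following hold for all $n\ge1$ and $\lambda>0$.*

**(a) Achievability.** *The threshold test satisfies*
$$\beta_B(\psi_\lambda|P)\le Ke^{-n\lambda},\qquad P_{\rm fa}(\psi_\lambda)\le 2Ke^{-n\lambda}\ \text{ for every null tuple},$$
$$\zeta_B(\psi_\lambda|P)\le\varepsilon_n\Big(\lambda+\frac{\log (nK)}n\Big)+\frac c{\sqrt n}.$$

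**(b) Converse.** *If a test $\phi$ satisfies $\beta_C(\phi|Q)\le e^{-n\lambda}$ for all $C\in\mathcal S$ and $Q\in\mathcal H_C$, then*
$$\zeta_B(\phi|P)\ge\varepsilon_n\Big(\lambda-\frac{\log n}n\Big)-\frac c{\sqrt n}.$$

It makes no difference if the hypothesis of (b) is imposed only when the anomalous laws differ from the nominal one. Such tuples are dense in $\mathcal H_C$, and $\beta_C(\phi|Q)$ is continuous in $Q$.

Theorem 1 gives Theorems 1 and 2 of [1] for one outlier, and Theorems 4 and 5 of [1] for several. The remainders have the same orders, $O(\log n/n)$ and $O(1/\sqrt n)$, and are uniform in $\lambda$.

**One necessary correction.** In [1], the bound on $\beta_B$ has the prefactor $((M-1)n+1)^k$ in place of $K$. The bound on $P_{\rm fa}$ has that prefactor multiplied by $M(M-1)$ for one outlier, or by $|\mathcal S|^2$ for several. We do not prove these bounds for $\psi_\lambda$, because they are false (Section 5).

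Nothing is lost in the optimality statement. Run the test at threshold $\lambda+\frac1n\log(2K)$. By (a), its misclassification and false alarm probabilities are at most $e^{-n\lambda}$ for all distributions, and
$$\zeta_B\le \varepsilon_n\big(\lambda+O(\tfrac{\log n}{n})\big)+O(n^{-1/2}).$$
This test therefore satisfies all three inequalities printed in [1], and it matches the converse (b).

## 2. Previous work and what is new

Li, Nitinawarat and Veeravalli [2] formulated the problem and introduced the scores. The optimality criterion and the converse method based on types come from Gutman's work on classification [3]. Zhou, Tan and Motani [4] refined that method to second order, and Zhou, Wei and Hero [1] adapted it to outliers.

The proof in [1] is the only one I know. The conference version [5] refers to it for proofs. Later work on sequence matching [6] again uses the multivariate Berry–Esseen theorem. The streamlined proofs in [7] concern first-order results for one- and two-sample testing.

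The new contribution is the proof, together with the correction above. In [1], the sums $Z_C$ arise as Taylor approximations to the scores. We use two exact facts instead:

- $Z_C$ is a pointwise lower bound for $nS_C$. This gives achievability.
- $Z_C$ is the log-likelihood ratio against a tuple at which every admissible test is constrained. This gives the converse, without any reference to the scores.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Misclassification and false alarm | Sums over tuples of type classes | Markov's inequality |
| False reject | Typical set, derivatives of $G_C$, Taylor expansion with remainder | Log-sum inequality |
| Converse | Reduction to type-based tests, a lemma forcing them to reject, identification of the second-smallest score, Taylor expansion again | One change of measure |
| Gaussian approximation | Multivariate Berry–Esseen theorem | One-dimensional Berry–Esseen theorem |

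The tools themselves are classical. The moment in Step 1 is bounded by Shtarkov's sum [8]. The change of measure is the standard one in hypothesis testing [9], and Huang and Moulin [10] used vectors of likelihood ratios for testing against finitely many known alternatives. Replacing variables by Gaussians one at a time is Lindeberg's idea. Splitting a multinomial into conditional binomials is also a known device; see, for example, [11].

We use the Berry–Esseen theorem in the following form [12, §XVI.5].

> Consider a sum of $n$ i.i.d. real variables with variance $\sigma^2>0$ and third absolute central moment $\rho$. Its distribution function differs from that of the Gaussian with the same mean and variance by at most $3\rho/(\sigma^3\sqrt n)$.

If $\sigma=0$, both laws are the same point mass.

## 3. Proof of Theorem 1

Put
$$Z=\min_{C\ne B}Z_C,\qquad F(s)=P^n\{Z\le ns\}.$$
We bound the false reject probability above and below by $F$, and then compare $F$ with $\varepsilon_n$.

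### Step 1. Misclassification and false alarm

Write $q_x$ for the empirical law of a word $x\in\mathcal X^n$. If row $j$ equals $x$, then $e^{nD(q_j\|P_j)}=q_x^n(x)/P_j^n(x)$. Hence
$$\mathbb E\,e^{nD(q_j\|P_j)}\le\sum_{x\in\mathcal X^n}q_x^n(x)\le(n+1)^{k-1}. \tag{2}$$
Indeed, there are at most $(n+1)^{k-1}$ empirical laws, and the words sharing one of them contribute at most $1$.

Next,
$$S_B=\sum_{j\notin B}D(q_j\|P_{\rm N})-(M-|B|)\,D(\bar q_B\|P_{\rm N})\le\sum_{j\notin B}D(q_j\|P_{\rm N}).$$
The rows are independent, so (2) and Markov's inequality give
$$P^n\{S_B>s\}\le Ke^{-ns}. \tag{3}$$

Suppose $\psi_\lambda$ outputs a set $C\ne B$. Then $S_C\le S_B$, and these scores are not both at most $\lambda$. So $S_B>\lambda$, and $\beta_B\le Ke^{-n\lambda}$.

If $\psi_\lambda$ does not reject, then $S_{\{1\}}>\lambda$ or $S_{\{2\}}>\lambda$. A null tuple lies in both $\mathcal H_{\{1\}}$ and $\mathcal H_{\{2\}}$, so (3) gives $P_{\rm fa}\le2Ke^{-n\lambda}$.

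### Step 2. False reject

Let $a$ range over the common support of $P$. The inequality $u\log(u/v)\ge u-v$ gives, almost surely,
$$S_C-\frac{Z_C}n=\sum_a\sum_{j\notin C}q_j(a)\log\frac{q_j(a)\,\bar P_C(a)}{\bar q_C(a)\,P_j(a)}\ \ge\ \sum_a\sum_{j\notin C}\Big(q_j(a)-\bar q_C(a)\frac{P_j(a)}{\bar P_C(a)}\Big)=0 .$$

Take $s=\lambda+\frac1n\log(nK)$. If $S_B\le s$ and $Z>ns$, then $S_B\le s<S_C$ for every $C\ne B$. Since $s\ge\lambda$, the test then outputs $B$. By (3),
$$\zeta_B(\psi_\lambda|P)\le F(s)+Ke^{-ns}\le F(s)+\frac1n. \tag{4}$$

### Step 3. Converse

On the event $\{Z_C\le ns\}$ we have $P^n(x)\le e^{ns}(P^C)^n(x)$. Summing over any event $A$ gives
$$P^n(A\cap\{Z_C\le ns\})\le e^{ns}\,(P^C)^n(A). \tag{5}$$

Take $s=\lambda-\frac1n\log n$ and $A=\{\phi=B\}$. Under $P^C\in\mathcal H_C$, the output $B$ is a misclassification. So the right side of (5) is at most $e^{n(s-\lambda)}=1/n$. Splitting $\{Z\le ns\}$ according to the output of $\phi$, we get
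$$F(s)\le\zeta_B(\phi|P)+\beta_B(\phi|P)+\sum_{C\ne B}P^n\{\phi=B,\ Z_C\le ns\}\le\zeta_B(\phi|P)+e^{-n\lambda}+\frac dn .$$

This suffices when $e^{-n\lambda}\le n^{-1/2}$. Otherwise, (5) with $A$ the whole space gives $F(s)\le de^{n\lambda}/n\le d/\sqrt n$. In both cases,
$$\zeta_B(\phi|P)\ge F(s)-\frac{d+1}{\sqrt n}. \tag{6}$$

### Step 4. Gaussian approximation

By (4) and (6), it remains to prove
$$\sup_s|F(s)-\varepsilon_n(s)|=O(n^{-1/2}). \tag{7}$$
Note that $\varepsilon_n(s)$ is exactly what $F(s)$ becomes when $(Z_C)_{C\ne B}$ is replaced by a Gaussian vector with the same mean and covariance.

**One outlier.** Let $T=1$ and $B=\{i\}$. For all $j\ne i$, the mixture $\bar P_{\{j\}}$ is the same law $R$. Therefore
$$Z_{\{j\}}=\sum_{l\ne j}Y_l,\qquad\text{where }\ Y_l=\sum_{t=1}^n\log\frac{P_l(X_{l,t})}{R(X_{l,t})}.$$

The variables $Y_1,\dots,Y_M$ are independent, and $Z$ is continuous and nondecreasing in each of them. Given the others, the values of $Y_l$ for which $Z\le ns$ thus form a half-line, possibly empty or all of $\mathbb R$. By Berry–Esseen, replacing $Y_l$ with an independent Gaussian of the same mean and variance changes the probability by $O(n^{-1/2})$, uniformly in $s$.

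After $M$ replacements the vector $(Z_{\{j\}})_{j\ne i}$ is Gaussian, with unchanged mean and covariance. This proves (7) and completes the proof for one outlier.

**Several outliers.** The event $\{Z>ns\}$ says that $(Z_C)_{C\ne B}$ lies in an orthant. So (7) follows from the next lemma, with $U_t$ the $t$-th column of $X$. The lemma is a special case of the multivariate Berry–Esseen theorem cited in [1], but it has a short direct proof.

**Lemma 2.** *Let $U_1,U_2,\dots$ be i.i.d. on a finite set, and let $w$ map that set to $\mathbb R^d$. Put $\Sigma=\sum_{t\le n}w(U_t)$, and let $\Gamma$ be Gaussian with the same mean and covariance. Then, uniformly over convex Borel sets $\Omega$,*
$$\Pr\{\Sigma\in\Omega\}-\Pr\{\Gamma\in\Omega\}=O(n^{-1/2}).$$

*Proof.* We induct on the size of the support of $U_1$. Size one is trivial.

Choose two letters $a,b$ in the support, with probabilities $p\theta$ and $p(1-\theta)$. Merge them into one letter with value $\theta w(a)+(1-\theta)w(b)$. Let $\Sigma'$ be the sum for the merged sequence, and let $N\sim{\rm Bin}(n,p)$ count the merged letter. With $v=w(a)-w(b)$,
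$$\Sigma=\Sigma'+\xi v,$$
where, given the merged sequence, $\xi$ is a centred ${\rm Bin}(N,\theta)$ variable.

Let $\eta\sim\mathcal N(0,np\theta(1-\theta))$ be independent of everything else. We claim that the conditional distribution function of $\xi$ differs from that of $\eta$ by
$$O\big(n^{-1/2}+|N-np|/n\big).$$
This is trivial if $N<np/2$. Otherwise, apply Berry–Esseen to $\xi$. Then change the variance using $|\partial_\tau\Phi(x/\sqrt\tau)|\le1/\tau$, where $\Phi$ is the standard normal distribution function.

Given the merged sequence, $\{y:\Sigma'+yv\in\Omega\}$ is an interval. Also $\mathbb E|N-np|\le\sqrt n$. So replacing $\xi$ by $\eta$ changes the probability of $\Omega$ by $O(n^{-1/2})$.

Now condition on $\eta$ and apply the induction hypothesis to $\Omega-\eta v$. At a further cost $O(n^{-1/2})$, this replaces $\Sigma'$ by a Gaussian $\Gamma'$ independent of $\eta$. The Gaussian $\Gamma'+\eta v$ has the mean and covariance of $\Sigma$, because $\xi$ has conditional mean zero and $\mathbb E\xi^2=\mathbb E\eta^2$. ∎

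This completes the proof of Theorem 1. The remaining two sections are not needed for it.

## 4. The error exponents

The same inequalities give the large-deviations results, Theorems 3 and 6 of [1]. Here we use the tie-breaking version of the test, which is the one analysed in Appendix C of [1]. The misclassification and false alarm exponents are at least $\lambda$ by Theorem 1(a).

For tuples, write $D(Q\|P)=\sum_jD(Q_j\|P_j)$. Fix $\lambda>0$ and $P\in\mathcal H_B$, and put
$$\mathrm{LD}=\min\{D(Q\|P):G_C(Q)\le\lambda\text{ and }G_{C'}(Q)\le\lambda\text{ for some }C\ne C'\}.$$

**Proposition 3.** *We have $\zeta_B(\psi_\lambda|P)\le(n+1)^{M(k-1)}e^{-n\,\mathrm{LD}}$. Conversely, suppose that tests $\phi_n$ satisfy $\liminf_n-\frac1n\log\beta_C(\phi_n|R)\ge\lambda$ for every $C\in\mathcal S$ and $R\in\mathcal H_C$. Then*
$$\limsup_n-\tfrac1n\log\zeta_B(\phi_n|P)\le\mathrm{LD}.$$

*Proof.* If $\psi_\lambda$ rejects, then $D(q\|P)\ge\mathrm{LD}$. The first claim follows from (2) and Markov's inequality.

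For the converse, let $Q$ and $R$ be tuples with the same support, and let $s>D(Q\|R)$. The change of measure in (5) and the law of large numbers give, for any events $A_n$,
$$Q^n(A_n)\le e^{ns}R^n(A_n)+o(1). \tag{8}$$

Take a minimizer in the definition of $\mathrm{LD}$, with its sets $C,C'$, and move it slightly towards $(P_{\rm N},\dots,P_{\rm N})$. The resulting tuple $Q$ has the same support as $P$, and $D(Q\|P)$ is arbitrarily close to $\mathrm{LD}$. By convexity of relative entropy, $G_C(Q)<\lambda$ and $G_{C'}(Q)<\lambda$. (If anomalous laws must differ from the nominal law, a further small perturbation of $Q$ ensures this for $Q^C$ and $Q^{C'}$.)

Since $D(Q\|Q^C)=G_C(Q)<\lambda$, applying (8) with $R=Q^C$ and $G_C(Q)<s<\lambda$ gives $Q^n\{\phi_n\notin\{C,\varnothing\}\}\to0$. The same holds for $C'$, so $Q^n\{\phi_n=\varnothing\}\to1$. Finally, (8) with $R=P$ gives $\zeta_B(\phi_n|P)\ge(1-o(1))e^{-ns}$ for every $s>D(Q\|P)$. ∎

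## 5. The printed prefactor is false

The derivation of the prefactor $((M-1)n+1)^k$ in Appendix A of [1] replaces a sum over $(M-1)$-tuples of types by a sum over their pooled type. This overlooks that many tuples have the same pooled type. Both examples below work under either tie convention.

### Example 1: the misclassification and false alarm bounds both fail

Let $n=1$, $r\ge2$, $M=rm+T$ and $\lambda=rm\log r$. Let $P_{\rm N}$ be the empirical law of a word of length $M$ in which $r$ letters occur $m$ times each, and every other ("rare") letter occurs fewer than $m$ times. Under the null hypothesis, the observed column has empirical law $P_{\rm N}$ with probability at least $(M+1)^{-k}$ [13, Theorem 11.1.4].

On that event, every $C\in\mathcal S$ leaves at least $rm$ rows, among which no letter has frequency above $1/r$. Hence
$$S_C=-\sum_{j\notin C}\log\bar q_C(X_{j,1})\ge\lambda,$$
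with equality exactly when $C$ is the set of rows carrying rare letters. The test outputs that set, so $P_{\rm fa}\ge(M+1)^{-k}$.

If the anomalous laws equal $P_{\rm N}$, symmetry of the rows also gives $\beta_B\ge\frac12(M+1)^{-k}$. We now choose the parameters.

- **One outlier.** Take $T=1$, $r=2$, $m=50$ and $k=3$. Both probabilities exceed $10^{-7}$. Both printed bounds are at most $101^5\cdot2^{-100}<10^{-20}$.
- **Several outliers.** Take $r=17$, $k=35$, $m\ge17$ and $T=17m-1=\lceil M/2-1\rceil$. Both printed bounds are at most $4^MM^{35}e^{-\lambda}\le M^{35}(16/17)^{17m}$. For large $m$ this is below $\frac12(M+1)^{-35}$.

By continuity, the violations persist for anomalous laws close to, but different from, $P_{\rm N}$.

### Example 2: the misclassification bound fails for all large $n$

Let $\mathcal X=\{0,1\}$, $T=1$ and $M\ge10$. Identify a law with its probability of $1$, and write $G_j$ for $G_{\{j\}}$. Put
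$$u=(2,\,M-2,\,-1,\dots,-1),\qquad q_j^*=\tfrac12+\delta u_j .$$
The mean of $u$ is $\bar u=2/M$, and
$$G_j(q^*)=2\delta^2\Big[\sum_l(u_l-\bar u)^2-\tfrac M{M-1}(u_j-\bar u)^2\Big]+O(\delta^3).$$
So we can fix a small $\delta>0$ for which $G_2(q^*)<G_1(q^*)<G_l(q^*)$ for all $l\ge3$.

Set $\lambda=G_1(q^*)$ and $P_{\rm N}=\frac12$, and let row 1 be the outlier, with law $q_1^*$. If $q$ is close to $q^*$ and $G_1(q)>\lambda$, the test wrongly outputs $\{2\}$.

Let $\bar q$ be the mean of $q_2,\dots,q_M$; it equals $\frac12$ at $q^*$. For $j\ge2$,
$$\frac{\partial G_1}{\partial q_j}=\log\frac{q_j}{1-q_j}-\log\frac{\bar q}{1-\bar q}.$$
Since $q_2^*\ne q_3^*$, the map $(q_2,q_3)\mapsto(\bar q,G_1)$ has a nonsingular Jacobian at $q^*$.

Choose $q_4,\dots,q_M$ to be multiples of $1/n$ in a small fixed neighbourhood of $q_4^*,\dots,q_M^*$. There are $\Theta(n^{M-3})$ choices. For each choice and large $n$, the implicit function theorem gives $q_2,q_3$ with $\bar q=\frac12$ and $G_1=\lambda+b/n$, where $b$ is a constant. Round $q_2,q_3$ to multiples of $1/n$. If $b$ is large enough, then $G_1>\lambda$ still holds, and
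$$\sum_{j\ge2}D(q_j\|\tfrac12)=G_1(q)+(M-1)D(\bar q\|\tfrac12)=\lambda+O(1/n).$$

By Stirling's formula, each resulting value of $(q_2,\dots,q_M)$ has probability at least a constant times $n^{-(M-1)/2}e^{-n\lambda}$. Independently, $q_1$ is close to $q_1^*$ with probability tending to one. Thus, for some $c'>0$ and all large $n$,
$$\beta_{\{1\}}\ge c'\,n^{(M-5)/2}e^{-n\lambda}.$$
This contradicts the printed bound, which is $O(n^2e^{-n\lambda})$. It also shows that the degree of any valid polynomial prefactor must grow at least linearly in $M$, as the degree of $K$ does.

## References

1. L. Zhou, Y. Wei and A. Hero, Second-order asymptotically optimal outlier hypothesis testing, *IEEE Trans. Inf. Theory* 68 (2022). arXiv:2009.03505.
2. Y. Li, S. Nitinawarat and V. V. Veeravalli, Universal outlier hypothesis testing, *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1302.4776.
3. M. Gutman, Asymptotically optimal classification for multiple tests with empirically observed statistics, *IEEE Trans. Inf. Theory* 35 (1989).
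4. L. Zhou, V. Y. F. Tan and M. Motani, Second-order asymptotically optimal statistical classification, *Information and Inference* 9 (2020). arXiv:1806.00739.
5. L. Zhou, Y. Wei and A. Hero, Asymptotics for outlier hypothesis testing, arXiv:2201.09200 (2022).
6. L. Zhou, Q. Wang, J. Wang, L. Bai and A. O. Hero, Large and small deviations for statistical sequence matching, arXiv:2407.02816 (2024).
7. A. Grootveld, B. Chen and V. Gandikota, Asymptotically optimal tests for one- and two-sample problems, arXiv:2601.11727 (2026).
8. Yu. M. Shtarkov, Universal sequential coding of single messages, *Problems of Information Transmission* 23 (1987).
9. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003, Chapter 4.
10. Y.-W. Huang and P. Moulin, Strong large deviations for composite hypothesis testing, *Proc. IEEE ISIT*, 2014.
11. A. V. Carter, Deficiency distance between multinomial and multivariate normal experiments, *Ann. Statist.* 30 (2002).
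12. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
13. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
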